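\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}{Notation}
\newtheorem{observation}{Observation}

\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bG}{\mathbb G}
\newcommand{\calO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\calX}{\mathcal X}
\newcommand{\Mb}{\overline{M}}
\newcommand{\MM}{\overline{\mathcal M}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\oH}{\operatorname{H}}

\title{Frobenius splitting of moduli spaces of stable curves}
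\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the triples $(g,n,p)$ such that the moduli space $\Mb_{g,n}$ is Frobenius split in characteristic $p$. In particular, $\Mb_{0,7}$ and $\Mb_{2,1}$ are split exactly when $p\equiv 1 \pmod 3$. We also decide when $\Mb_{g,n}$ is globally $F$-regular and when the moduli stack is split, and we show that most Kontsevich spaces are not split.
\end{abstract}
\maketitle

\section{Introduction}
A variety $X$ in characteristic $p$ is \emph{Frobenius split} if $\calO_X\to F_*\calO_X$ has an $\calO_X$-linear retraction. Since Mehta and Ramanathan introduced this notion in \cite{MR85}, it has been one of the main substitutes for Kodaira vanishing in positive characteristic: on a split projective variety, ample line bundles have no higher cohomology.

This paper answers the question of which moduli spaces of stable curves are Frobenius split, with no restriction on the genus, the number of markings or the characteristic.

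\begin{theorem}\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $2g-2+n>0$. The coarse moduli space $\Mb_{g,n}$ over $k$ is Frobenius split if and only if one of the following holds:
\begin{enumerate}
\item $(g,n)$ is $(0,3)$, $(0,4)$, $(0,5)$ or $(1,1)$,
\item $(g,n)=(0,6)$ and $p\ge 3$,
\item $(g,n)$ is $(1,2)$, $(1,3)$ or $(2,0)$, and $p\ge 5$,
\item $(g,n)$ is $(0,7)$ or $(2,1)$, and $p\equiv 1\pmod 3$.
\end{enumerate}
\end{theorem}

The list arises in the following way. A splitting is a particular section of $(1-p)K$. To construct one, we compare the moduli space with a projective space, a weighted projective space or a weighted complete intersection, write down a splitting there, and check that it has no poles along the missing boundary divisors. For the pairs $(g,n)$ which are not listed, $(1-p)K$ has no sections on $\Mb_{g,n}$ or on one of its images under a forgetful map. In case (4), the class $-K$ contains a single effective $\bQ$-divisor, and its coefficients have denominator 3. This leaves at most one candidate, which is a splitting because of Dyson's constant term identity. The exceptions in characteristics 2 and 3 need separate arguments.

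The same methods give the following.

\begin{theorem}\label{thm:second}
Let $k$ be as above. Then:
\begin{enumerate}
\item $\Mb_{g,n}$ is globally $F$-regular if and only if it is Frobenius split and $(g,n)$ is not one of $(0,7)$, $(1,3)$, $(2,1)$,
\item for $g\ge 1$, the stack $\MM_{g,n}$ is Frobenius split if and only if $g=1$, $n\le 2$ and $p\ge 5$, and
\item for $r\ge 1$ and $n+d\ge 8$, the Kontsevich space $\Mb_{0,n}(\bP^r,d)$ is not Frobenius split.
\end{enumerate}
\end{theorem}

We do not decide which Kontsevich spaces with $d\geq 1$ and $n+d\le 7$ are split.

\subsection{Background on Frobenius splitting of moduli spaces}
Splittings are known for several moduli spaces of sheaves. Mehta and Ramadas \cite{MR96} treat rank two bundles on a general curve, and Kumar and Thomsen \cite{KT} treat Hilbert schemes of points on split surfaces. We refer to \cite{BK} for the general theory.

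For moduli of curves, the closest earlier results that we know of come from birational geometry. The space $\Mb_{0,n}$ is log Fano for $n\le 6$ (see \cite{HK}), so a theorem of Schwede and Smith \cite{SS} shows that it is globally $F$-regular for $p\gg 0$, without a bound on $p$. Keel and McKernan \cite{KM} describe the symmetric effective divisors on $\Mb_{0,n}$. Their description shows that $-K$ is not effective for $n\ge 8$, and Lemma \ref{lem:rigid} uses their test curves. The boundary case $n=7$ was recently shown by Braun \cite{Braun} not to be a Mori dream space. In positive genus, the spaces $\Mb_{1,2}$, $\Mb_2$ and $\Mb_{2,1}$ are compared with weighted projective spaces in \cite{Inc}, \cite{Has} and \cite{Rul} respectively. For $\Mb_2$ in characteristics 2 and 3 we rely on the rings of Siegel modular forms computed by Cl\'ery and van der Geer \cite{CvdG, vdG}.

\subsection{Conventions}
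We work over an algebraically closed field $k$ of characteristic $p>0$, and ``split'' means Frobenius split. We write $\MM_{g,n}$ for the moduli stack over $k$ and $\pi:\MM_{g,n}\to\Mb_{g,n}$ for its coarse space, which is normal, projective and $\bQ$-factorial. The symbols $\sim$ and $\equiv$ stand for linear and numerical equivalence.

\section{Splittings and canonical divisors}

\subsection{Frobenius splittings}\label{sub:facts}
In this subsection we list the standard facts that we need; see \cite[Chapter 1]{BK} and \cite{Fed}. Given coordinates $t_1,\dots,t_d$, let $\Tr$ be the $p^{-1}$-linear map which sends a monomial $\prod t_i^{a_i}$ to $\prod t_i^{(a_i+1)/p-1}$ if every $a_i$ is $-1$ modulo $p$, and to $0$ otherwise.

\begin{enumerate}[(S1)]
\item Let $X$ be a normal variety or a smooth Deligne--Mumford stack. Then
$$\operatorname{Hom}(F_*\calO_X,\calO_X)=\oH^0(X,(1-p)K_X),$$
where $h\,(dt_1\wedge\dots\wedge dt_d)^{1-p}$ corresponds to $f\mapsto \Tr(hf)$. This is compatible with \'etale pull-back. In particular, a splitting of a dense open subset extends to $X$ if and only if the corresponding section has no poles.
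\item Let $f:X\to Y$ be a morphism such that $\calO_Y\to f_*\calO_X$ has an $\calO_Y$-linear retraction. If $X$ is split, so is $Y$. This applies if $f_*\calO_X=\calO_Y$, if $f$ has a section, or if $f$ is a quotient by $\bG_m$ or by a finite group of order prime to $p$.
\item A form of degree $(d+1)(p-1)$ on $\bP^d$ is a nonzero multiple of a splitting if and only if it contains the monomial $(x_0\cdots x_d)^{p-1}$.
\item Let $Y=V(F_1,\dots,F_m)\subseteq \bA^d$ be an integral complete intersection, with residue form $\Omega$. Then $f\mapsto \Tr(h(F_1\cdots F_m)^{p-1}f)$ induces a map $F_*\calO_Y\to\calO_Y$, which corresponds to $h\Omega^{1-p}$.
\item A hypersurface $V(f)\subseteq\bA^d$ with $f^{p-1}\in(t_1^p,\dots,t_d^p)$ is not split.
\end{enumerate}

\begin{observation}\label{obs:forget}
By (S2) applied to the forgetful maps, if $\Mb_{g,n}$ is not split then neither is $\Mb_{g,n'}$ for $n'\ge n$. The same holds for the stacks. Moreover, if $\MM_{g,n}$ is split then so is $\Mb_{g,n}$.
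\end{observation}

A normal variety $X$ is \emph{globally $F$-regular} if, for every effective divisor $D$, the map $\calO_X\to F^e_*\calO_X(D)$ has a retraction for some $e$. Smooth affine varieties and projective toric varieties have this property, and it descends along proper morphisms with $f_*\calO_X=\calO_Y$. If $X$ is projective and globally $F$-regular, then $-K_X$ is big. For these facts see \cite{Smi, SS}.

\begin{lemma}\label{lem:Freg}
Let $\phi_1,\dots,\phi_e$ be splittings of a normal variety $X$, and let $D$ be the union of the zero divisors of the corresponding sections. If $X\smallsetminus D$ is smooth and affine, then $X$ is globally $F$-regular.
\end{lemma}
\begin{proof}
If $D_i$ is the divisor of $\phi_i$, then $\phi_i$ extends to $F_*\calO_X(D_i)$. So the composition of the $\phi_i$ gives a retraction of $\calO_X\to F^e_*\calO_X(D)$. By \cite[Theorem 3.9]{SS}, one such divisor with globally $F$-regular complement is enough.
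\end{proof}

\subsection{The canonical divisor of the coarse space}
We will use the formula
\begin{equation}\label{eq:K}
K_{\MM_{g,n}}\equiv 13\lambda-2\delta+\textstyle\sum_i\psi_i
\end{equation}
and the usual relations among tautological divisors (see \cite{ACG}). They hold in every characteristic, since the moduli stack is smooth over $\bZ$ with geometrically irreducible fibers. To pass to the coarse space we need to control the ramification, which can be wild.

\begin{lemma}\label{lem:ram}
Let $\calX$ be a smooth separated Deligne--Mumford stack with trivial generic stabilizer, and let $\pi:\calX\to X$ be its coarse space. Then $K_\calX=\pi^*K_X+R$, where $R$ is effective and its components are the divisors with nontrivial generic stabilizer. If the stabilizer of a general point of a divisor $Z$ is $\bZ/2\bZ$ and acts nontrivially on the cotangent space of $\calX$, then $Z$ has coefficient 1 in $R$. The condition on the cotangent space is automatic if $p\neq 2$.
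\end{lemma}
\begin{proof}
\'Etale locally $\calX=[U/G]$, and $R$ is the different of $U\to U/G$. This gives the first claim. Assume $G=\langle\sigma\rangle$ has order 2, and let $A$ be the local ring of $U$ at the generic point of $Z$. Then $A$ is free over $A^\sigma$, with a basis $1,z$. The element $z-\sigma z$ generates both the different and the ideal of the fixed scheme of $\sigma$. If it vanished to order at least 2, the fixed scheme would have the same tangent space as $U$ at a general point of $Z$, so $\sigma$ would act trivially on it. If $p\ne 2$ the action can be linearized, so this cannot happen.
\end{proof}

\begin{observation}\label{obs:aut}
Let $C$ be a smooth curve of genus $g\ge2$ with an automorphism of prime order $\ell$. Assume that the quotient has genus $h$ and that the conductor has degree $b$, so that $2g-2=\ell(2h-2)+(\ell-1)b$. By Kummer or Artin--Schreier theory, such curves depend on at most $3h-3+b$ parameters. This number is $2g-1-h$ if $\ell=2$, and it is at most $g-1$ if $\ell\ge3$. Therefore the locus with nontrivial automorphisms contains no divisor of $\calM_g$ for $g\ge 4$. The only divisor that it contains in $\calM_3$ is the hyperelliptic one, and in $\calM_{2,1}$ it is the Weierstrass divisor. In both cases the generic stabilizer is generated by the hyperelliptic involution.
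\end{observation}

\section{Splittings of $\Mb_{0,n}$}

\subsection{Divisors on $\Mb_{0,n}$}
\begin{notation}
We denote by $\Delta_I=\Delta_{I^c}$ the boundary divisors of $\Mb_{0,n}$, and by $B_i$ the reduced sum of those with $|I|=i$, for $2\le i\le n/2$.
\end{notation}
From \cite[Lemma 3.5]{KM} we have
\begin{equation}\label{eq:K0}
K_{\Mb_{0,n}}\equiv\sum_i\Big(\frac{i(n-i)}{n-1}-2\Big)B_i .
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $n\ge 6$, and let $D$ be an effective $\bQ$-divisor with $D\equiv\sum a_{ij}\Delta_{ij}$. Then $D=\sum a_{ij}\Delta_{ij}$.
\end{lemma}
\begin{proof}
Write $D=\sum b_{ij}\Delta_{ij}+G$, where $G$ is effective and contains no $\Delta_{ij}$. Fix $n-2$ general points on $\bP^1$, and attach at a moving point a tail carrying the markings $i$ and $j$. The resulting curves $C_{ij}$ cover a dense subset of $\Delta_{ij}$. They satisfy $\Delta_{ij}\cdot C_{ij}=4-n<0$, and they miss the other components of $B_2$. So $G\cdot C_{ij}\ge 0$ gives $b_{ij}\ge a_{ij}$. Then $G+\sum(b_{ij}-a_{ij})\Delta_{ij}$ is effective and numerically trivial, hence zero.
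\end{proof}

We need some more information for $n=6$. Let $L$ be the pull-back of $\calO(1)$ along the birational morphism from $\Mb_{0,6}$ to the Segre cubic $(\bP^1)^6/\!/\mathrm{SL}_2$, which contracts the ten components of $B_3$ to points. An invariant of degree $m$ in each of the six points is a section of $mL$. Its order along $\Delta_I$, for $|I|\le 3$, is its order of vanishing as the points of $I$ come together. Write $(ij)$ for the determinant of the points $i$ and $j$. The invariant $\prod_{i<j}(ij)$ and formula \eqref{eq:K0} give
\begin{equation}\label{eq:L}
5L\sim B_2+3B_3,\qquad K_{\Mb_{0,6}}\equiv -2L+B_3 .
\end{equation}

A partition of the markings into three pairs defines three binary quadrics, and the determinant of their coefficients is a section of $L$. For the pairs $\{0,\infty\}$, $\{x_1,x_2\}$, $\{x_3,x_4\}$ it is $\pm(x_1x_2-x_3x_4)$. On $M_{0,6}$ it vanishes on the irreducible divisor where the three pairs are orbits of an involution of $\bP^1$; the closure of this locus is a Keel--Vermeire divisor \cite{Ver}. The determinant also vanishes simply on the four components $\Delta_I$ of $B_3$ such that $I$ meets each pair, and it vanishes on no other boundary divisor. So the sum $V$ of the fifteen Keel--Vermeire divisors satisfies
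\begin{equation}\label{eq:V}
V\sim 15L-6B_3\sim 3(B_2+B_3).
\end{equation}

\begin{observation}\label{obs:ample}
The divisor $V$ is ample. Indeed, $B=B_2+B_3$ has degree 2 and 1 on the one-dimensional strata of type $(1,1,1,3)$ and $(1,1,2,2)$ respectively. Each component of $B$ is $\bP^1\times\bP^1$ or a quintic del Pezzo surface, and its cone of curves is spanned by such strata. So $B|_B$ is ample. Since $M_{0,6}$ is affine, Nakai's criterion shows that $B$ is ample.
\end{observation}

\subsection{At most seven markings}
Place the markings at $x_1,\dots,x_{n-2},0,\infty$. Then $[x_1:\dots:x_{n-2}]$ defines Kapranov's morphism $\Mb_{0,n}\to\bP^{n-3}$ \cite{Kap}. It is the iterated blow-up of the coordinate points, of $[1:\dots:1]$, and of the linear spaces spanned by these points. A section of $(1-p)K$ on $\Mb_{0,n}$ gives a form on $\bP^{n-3}$, and (S3) tells us whether it is a multiple of a splitting.

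\begin{prop}\label{prop:06}
For $n\le 5$ the space $\Mb_{0,n}$ is globally $F$-regular. The space $\Mb_{0,6}$ is globally $F$-regular if $p\ge3$, and it is not split if $p=2$.
\end{prop}
\begin{proof}
The cubic $x_1x_2(x_1-x_3)$ passes through the four blown-up points of $\bP^2$, and its $(p-1)$-th power satisfies (S3). So it gives a splitting of $\Mb_{0,5}$ whose divisor is nonzero and supported on the boundary. We apply Lemma \ref{lem:Freg} to its translates by $S_5$. The cases $n=3,4$ are clear.

The sections of $-K_{\Mb_{0,6}}$ are the quartics in $\bP^3$ which are singular at the five points and contain the ten lines joining them. One such quartic is
$$Q=(x_1-x_2)(x_3-x_4)(x_1x_2-x_3x_4).$$
Assume $p$ is odd, and expand the three factors of $Q^{p-1}$ using $(u-v)^{p-1}=\sum_i u^iv^{p-1-i}$. Only the product of the three middle terms gives $(x_1x_2x_3x_4)^{p-1}$. So $Q^{p-1}$ is a splitting. The union of the $S_6$-translates of its divisor contains $V$, so it has affine complement by Observation \ref{obs:ample}. Again Lemma \ref{lem:Freg} applies.

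For $p=2$ we have to show that no quartic $Q'$ containing the ten lines involves $x_1x_2x_3x_4$. As $Q'$ contains the six coordinate lines, its other monomials are of the form $x_i^2x_jx_l$ with $i,j,l$ distinct. From the coefficient of $t^2$ in $Q'(t,1,1,1)=0$, the coefficients of the monomials divisible by $x_1^2$ add up to zero. The same holds for each $x_i^2$. Therefore the coefficient of $x_1x_2x_3x_4$ equals $Q'(1,1,1,1)=0$.
\end{proof}

\begin{prop}\label{prop:07}
The space $\Mb_{0,7}$ is split if and only if $p\equiv1\pmod 3$, and then the splitting is unique. It is never globally $F$-regular.
\end{prop}
\begin{proof}
By \eqref{eq:K0} we have $-K\equiv\frac13B_2$. By Lemma \ref{lem:rigid} this class is not big, and the only possible divisor of a section of $(1-p)K$ is $\frac{p-1}{3}B_2$. This proves everything except the existence of a splitting when $p=6m+1$.

In that case $2mB_2$ is the divisor of a section of $(1-p)K$, since linear and numerical equivalence agree on $\Mb_{0,7}$. The corresponding form on $\bP^4$ is
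$$\prod_{i=1}^5x_i^{2m}\prod_{1\le i<j\le5}(x_i-x_j)^{2m}=(x_1\cdots x_5)^{6m}\prod_{i\ne j}\Big(1-\frac{x_i}{x_j}\Big)^m .$$
Dyson's identity (see \cite{Good}) says that the last product has constant term $(5m)!/(m!)^5$. This is prime to $p$ because $5m<p$, and we conclude by (S3).
\end{proof}

\subsection{At least eight markings}
\begin{prop}\label{prop:08}
Let $n\ge8$ and let $H$ be a subgroup of $S_n$. Then $\Mb_{0,n}/H$ is not split.
\end{prop}
\begin{proof}
First we check that the ramification divisor $R$ of $\Mb_{0,n}\to\Mb_{0,n}/H$ is supported on $B_2$. Automorphisms of $\bP^1$ of prime order $\ell$ form finitely many conjugacy classes, and have centralizers of dimension 1. So the configurations preserved by one of them depend on at most $n/\ell-1\le n-5$ parameters. Moreover, no nontrivial permutation fixes a general point of $B_i$ for $i\geq 3$.

If the quotient were split, there would be an effective $\bQ$-divisor $D\equiv R-K_{\Mb_{0,n}}$. For $i\ge3$, the coefficient $c_i$ of $B_i$ in \eqref{eq:K0} is positive. Then $D+\sum_{i\ge3}c_iB_i$ is effective, contains $B_3$, and is numerically a combination of the $\Delta_{ij}$. This contradicts Lemma \ref{lem:rigid}.
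\end{proof}

\begin{cor}\label{cor:maps}
If $r\geq 1$ and $n+d\ge8$, then $\Mb_{0,n}(\bP^r,d)$ is not split.
\end{cor}
\begin{proof}
Fix a hyper plane $\Pi\subseteq\bP^r$. Let $U$ be the open set of stable maps such that the preimage of $\Pi$ consists of $d$ reduced, smooth and unmarked points. Marking these points and stabilizing gives a morphism $f:U\to\Mb_{0,n+d}/S_d$.

Choose a point $o\notin\Pi$ and a line through $o$. Given a stable curve with $n+d$ markings, contract it to $o$, and attach a copy of the line at each of the last $d$ markings. This defines an $S_d$-invariant morphism $\Mb_{0,n+d}\to U$, which descends to a section of $f$. So $U$ is not split, by (S2) and Proposition \ref{prop:08}.
\end{proof}

\section{Splittings of $\Mb_{1,n}$}
We denote by $\delta_I$ the boundary divisor where the markings in $I$ lie on a rational tail. Using $\delta_{\mathrm{irr}}\equiv12\lambda$ and $\psi_i\equiv\lambda+\sum_{I\ni i}\delta_I$, formula \eqref{eq:K} becomes
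\begin{equation}\label{eq:K1}
K_{\MM_{1,n}}\equiv(n-11)\lambda+\sum_{|I|\ge2}(|I|-2)\delta_I .
\end{equation}

\subsection{Characteristic at least five}
In this subsection $p\ge5$. Then $\MM_{1,1}$ is the quotient of $\bA^2\smallsetminus\{0\}$ by $\bG_m$, where the point $(a,b)$ corresponds to $y^2=x^3+ax+b$, and $x,y,a,b$ have weights $2,3,4,6$.

\begin{prop}\label{prop:13}
The stack $\MM_{1,2}$ and the space $\Mb_{1,3}$ are split.
\end{prop}
\begin{proof}
For $m=1,2$, let $P_m=\MM_{1,m+1}\times_{\MM_{1,1}}(\bA^2\smallsetminus\{0\})$. This is a smooth variety, and a $\bG_m$-torsor over $\MM_{1,m+1}$. It is birational to the weighted complete intersection
$$Y_m=V(F_1,\dots,F_m)\subseteq\bA^{2+2m},\qquad F_i=y_i^2-x_i^3-ax_i-b .$$

\textbf{Step 1:} We construct a splitting of $Y_m$.

The coefficient $A(a,b)$ of $(x_iy_i)^{p-1}$ in $F_i^{p-1}$ is, up to a nonzero constant, the Hasse invariant. It is a nonzero polynomial of weight $p-1$. Choose a monomial $a^ub^v$ of $A^m$. As $4u+6v=m(p-1)$, we have $u,v\le p-1$, and we set $h=a^{p-1-u}b^{p-1-v}$.

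The polynomial $h(F_1\cdots F_m)^{p-1}$ is homogeneous, and it contains the $(p-1)$-th power of the product of all the variables. Every other monomial with nonzero trace has larger weight. So its trace is a nonzero constant. By (S4), a multiple of $h\Omega^{1-p}$ is a splitting of $Y_m$, where
$$\Omega=da\wedge db\wedge\bigwedge_{i=1}^m\frac{dx_i}{2y_i}.$$

\textbf{Step 2:} We extend it over the remaining divisors.

The variety $P_1$ is the projective Weierstrass family, and $\Omega$ generates its canonical bundle. So $P_1$ is split by (S1), and $\MM_{1,2}$ is split by (S2).

For $m=2$, the form $\Omega$ generates the dualizing sheaf of the fiber square of the Weierstrass family. The birational morphism from $P_2$ to this fiber square contracts only $\delta_{123}$, which over the locus of smooth curves is the exceptional divisor of the blow-up of the zero section. So $\operatorname{div}\Omega=\delta_{123}$ on $P_2$. The element $-1\in\bG_m$ acts by $y_i\mapsto-y_i$. It preserves $h$ and $\Omega$, and it fixes $\delta_{123}$ pointwise. Therefore $\Omega$ descends to a rational form with no zeros on the normal variety $P_2/\{\pm1\}$, which is then split by (S1). Its quotient by $\bG_m$ is $\Mb_{1,3}$, and we conclude by (S2).
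\end{proof}

\begin{prop}\label{prop:12}
The space $\Mb_{1,2}$ is globally $F$-regular.
\end{prop}
\begin{proof}
By \cite[Theorem 1.1 and Section 2.3]{Inc}, the stack $\MM_{1,2}$ is obtained from the weighted projective stack $\mathcal P(2,3,4)$, with coordinates $x,y,a$, by blowing up the point $a=b=0$ with weights $4$ and $6$ on $a$ and $b=y^2-x^3-ax$. The coarse space of $\mathcal P(2,3,4)$ is $\Proj k[x,y^2,a]=\Proj k[x,a,b]$. So $\Mb_{1,2}$ is the normalized blow-up of a monomial ideal in a weighted projective plane, and it is toric.
\end{proof}

\begin{prop}\label{prop:14}
The stack $\MM_{1,3}$ and the space $\Mb_{1,4}$ are not split, and $\Mb_{1,3}$ is not globally $F$-regular.
\end{prop}
\begin{proof}
Let $n\in\{3,4\}$, and let $C$ be a general complete intersection curve in a general fiber of $\MM_{1,n}\to\MM_{1,1}$. Then $\lambda\cdot C=0$ and $\delta_I\cdot C>0$, and every effective divisor has nonnegative degree on $C$.

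A general elliptic curve has automorphism group $\{\pm1\}$. So the only divisor which dominates $\MM_{1,1}$ and has nontrivial generic stabilizer is $\delta_{1\dots n}$, and it has coefficient 1 in the ramification divisor by Lemma \ref{lem:ram}. From \eqref{eq:K1} we get
$$K_{\MM_{1,3}}\cdot C>0,\qquad \pi^*K_{\Mb_{1,3}}\cdot C=0,\qquad \pi^*K_{\Mb_{1,4}}\cdot C>0 .$$
In the first and third case $(1-p)K$ has no sections, and in the second $-K$ is not big.
\end{proof}

\subsection{Characteristics two and three}
Here the obstruction is the wild ramification of the $j$-invariant at the supersingular curve.

\begin{notation}
Let $T\subseteq\bA^1_t$ be the locus where the following curve $E_t$ is smooth:
\begin{enumerate}
\item if $p=2$, the curve $y^2+txy+y=x^3$, with $j=t^{12}/(t^3+1)$, and
\item if $p=3$, the curve $y^2=x^3+tx^2+x$, with $j=t^6/(t^2-1)$.
\end{enumerate}
In both cases the Hasse invariant is $t$, so $T\to\calM_{1,1}$ is \'etale at $0$.
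\end{notation}

\begin{lemma}\label{lem:wild}
No splitting of the $j$-line extends to a splitting of $\calO_{T,0}$.
\end{lemma}
\begin{proof}
Let $h(j)(dj)^{1-p}$ be a splitting of the $j$-line. As $k(t)$ is separable over $k(j)$, its only extension to $k(t)$ is $h(j)\,j'(t)^{1-p}(dt)^{1-p}$. The orders of $j$ and $j'$ at $t=0$ are $12$ and $14$ if $p=2$, and they are $6$ and $7$ if $p=3$. So if the extension is regular, then $h$ has order at least $\frac76(p-1)>p-1$ at $j=0$. But then $j^p$ divides $h$, so $j$ divides $\Tr(h)=1$, which is absurd.
\end{proof}

\begin{prop}\label{prop:1small}
If $p\le3$, neither the stack $\MM_{1,1}$ nor the space $\Mb_{1,2}$ is split.
\end{prop}
\begin{proof}
A splitting of $\MM_{1,1}$ would induce compatible splittings of the $j$-line and of $\calO_{T,0}$, contradicting Lemma \ref{lem:wild}.

The family $E\to T$ maps to the universal curve $\MM_{1,2}$. The induced map to $\Mb_{1,2}$ factors through a morphism
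$$\nu:E/\{\pm1\}=T\times\bP^1\longrightarrow\Mb_{1,2}.$$
Over the generic point of $T$, this morphism identifies $\bP^1_{k(t)}$ with the base change of the generic fiber of $\Mb_{1,2}\to\Mb_{1,1}$. So $\nu$ is \'etale along $\bP^1_{k(t)}$. It is also \'etale at the generic point of $\{0\}\times\bP^1$. Indeed, at a general point of $E_0$ the maps $E\to T\times\bP^1$ and $E\to\MM_{1,2}$ are \'etale, and the corresponding pointed curve has no automorphisms.

By (S1), a splitting of $\Mb_{1,2}$ would pull back to a splitting of $\bP^1$ over $\calO_{T,0}$. Taking global sections, we would get a splitting of $\calO_{T,0}$ extending the one induced on the $j$-line. This again contradicts Lemma \ref{lem:wild}.
\end{proof}

\section{Splittings of $\Mb_{g,n}$ for $g\ge2$}
A multiple of $\lambda$ is the pull-back of an ample class along the Torelli morphism from $\Mb_g$ to the minimal compactification $A_g^*$ (see \cite[Chapter V]{FC}). In particular, $\lambda$ is nef and $\lambda^{3g-3}>0$.

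If $p$ is odd, admissible double covers give birational morphisms
\begin{equation}\label{eq:adm}
\Mb_{0,6}/S_6\to\Mb_2\qquad\text{and}\qquad\Mb_{0,7}/S_6\to\Mb_{2,1},
\end{equation}
and the first one identifies $M_{0,6}/S_6$ with $M_2$.

\subsection{The space $\Mb_2$}
Consider the Igusa--Clebsch invariants, where each sum runs over the distinct $S_6$-translates of the term displayed:
\begin{align*}
I_2&=\textstyle\sum(12)^2(34)^2(56)^2, \\
I_4&=\textstyle\sum(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2,\\
I_6&=\textstyle\sum(12)^2(23)^2(31)^2(45)^2(56)^2(64)^2(14)^2(25)^2(36)^2,\\
I_{10}&=\textstyle\prod_{i<j}(ij)^2 .
\end{align*}
By \cite{Igu}, for $p\ge5$ they identify $M_2$ with the open subset $I_{10}\neq0$ of the weighted projective space $\Proj k[I_2,I_4,I_6,I_{10}]\cong\bP(1,2,3,5)$.

\begin{prop}\label{prop:2}
If $p\ge5$, then $\Mb_2$ is globally $F$-regular.
\end{prop}
\begin{proof}
By \eqref{eq:adm} it is enough to consider $X=\Mb_{0,6}/S_6$. Let $q:\Mb_{0,6}\to X$ be the quotient map.

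\textbf{Step 1:} After adding to $I_6$ a multiple of $I_2I_4$, the product $I_2I_4I_6$ has order at least 5 along $B_3$.

Any three markings contain an edge of one of the triangles $123$ and $456$. So $I_4$ and $I_6$ have order at least 2 along $B_3$. The component $\Delta_{123}\cong\bP^1\times\bP^1$ has normal bundle $\calO(-1,-1)$, and $L$ is trivial on it. Hence the terms of order 2 of $I_2I_4$ and $I_6$ are $S_3\times S_3$-invariant sections of $\calO(2,2)$. These form a space of dimension 1, since the standard representation of $S_3$ has one quadratic invariant up to scalar. So either $I_2I_4$ or some $I_6+cI_2I_4$ has order at least 3 along $\Delta_{123}$, and by symmetry along all of $B_3$.

\textbf{Step 2:} There is an effective divisor $G_1$ with $q^*K_X\equiv-22L+10B_3-G_1$.

Each component of $B_2$ is fixed pointwise by a transposition, and each component of $V$ by a product of three disjoint transpositions. So the ramification divisor of $q$ is $B_2+V+G_1$, with $G_1$ effective. The claim follows from \eqref{eq:L} and \eqref{eq:V}.

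\textbf{Step 3:} The toric splitting of $\bP(1,2,3,5)$ extends to $X$.

Let $\omega$ be the invariant volume form of the torus $I_2I_4I_6I_{10}\ne0$, with $I_6$ as in Step 1. Then $\omega^{1-p}$ is a splitting of the torus. Let $Z\subseteq X$ be the closure of the divisor $I_2I_4I_6=0$ of $M_2$. On $M_2$ we have $\operatorname{div}\omega=-Z$, so
$$q^*(\operatorname{div}\omega+Z)=uB_2+vB_3$$
for some integers $u$ and $v$. By Step 1, $q^*Z\equiv12L-5B_3-G_2$ with $G_2$ effective. Adding this to Step 2, and using $10L\sim2B_2+6B_3$, we obtain
$$(u+2)B_2+(v+1)B_3+G_1+G_2\equiv0 .$$
Lemma \ref{lem:rigid} gives $v\le-1$. Since $L$ is nef, $L^2\cdot B_3=0$ and $L^2\cdot B_2>0$, we also get $u\le-2$.

So $\omega$ has no zeros on $X$, and its polar locus is the whole complement of the torus. Therefore $\omega^{1-p}$ is a splitting of $X$ by (S1), and Lemma \ref{lem:Freg} applies to it.
\end{proof}

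In the remaining characteristics we use the following description of the graded ring of Siegel modular forms of degree two. The subscripts denote the weights.

\begin{theorem}[\cite{CvdG, vdG}]\label{thm:siegel}
If $p=2$, the ring of Siegel modular forms of degree two is
$$k[\psi_1,\chi_{10},\psi_{12},\chi_{13},\chi_{48}]/(\chi_{13}^4+\psi_1^3\chi_{10}\chi_{13}^3+\psi_1^4\chi_{48}+\chi_{10}^4\psi_{12}).$$
If $p=3$, the subring of forms of even weight is
$$k[\psi_2,\chi_{10},\psi_{12},\chi_{14},\chi_{36}]/(\psi_2^3\chi_{36}-\chi_{10}^3\psi_{12}-\psi_2^2\chi_{10}\chi_{14}^2+\chi_{14}^3).$$
\end{theorem}

\begin{prop}\label{prop:2small}
If $p\le3$, then $\Mb_2$ is not split.
\end{prop}
\begin{proof}
Let $S$ be the ring of Theorem \ref{thm:siegel}, with the weights divided by 2 if $p=3$, and let $f$ be its relation. The ring $S$ is normal of dimension 4, and $\Proj S=A_2^*$. Assume that $\Mb_2$ is split. As the Torelli morphism is birational, $\Proj S$ is split by (S2).

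Let $U\subseteq\Spec S$ be the open set where the weights of the nonvanishing generators have greatest common divisor 1. Its complement has dimension at most 2. Indeed, for $p=3$ the weights are $1,5,6,7,18$, and any three of them have no common factor. For $p=2$, the complement is contained in the union of the $\chi_{13}$-axis and of the locus $\psi_1=\chi_{13}=\chi_{10}^4\psi_{12}=0$.

Now $U$ is a $\bG_m$-torsor over an open subset of $\Proj S$, say $U=\Spec\bigoplus_{m\in\bZ}N^m$ for a line bundle $N$. A splitting of the base gives maps $F_*(N^{pm})=F_*\calO\otimes N^m\to N^m$. Together with the zero map on the other summands, they form a splitting of $U$. By (S1), $\Spec S$ is split.

Let $J$ be the ideal generated by the $p$-th powers of the five variables. If $p=2$, then $f\in J$. If $p=3$, then $f$ is congruent to $-\psi_2^2\chi_{10}\chi_{14}^2$ modulo $J$, so $f^2\in J$. Both contradict (S5).
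\end{proof}

\subsection{The space $\Mb_{2,1}$}
\begin{notation}
We identify $\MM_{2,1}$ with the universal curve over $\MM_2$, and we denote by $\psi$ the class of its relative dualizing sheaf. We write $\delta_0$ and $\delta_1$ for the two boundary divisors of either stack, and $W\subseteq\MM_{2,1}$ for the reduced closure of the locus of Weierstrass points.
\end{notation}

\begin{lemma}\label{lem:K21}
In every characteristic, $W\equiv3\psi-\lambda-\delta_1$ and $\pi^*K_{\Mb_{2,1}}\equiv-\frac23(\delta_0+W)$.
\end{lemma}
\begin{proof}
A general point of $\delta_0$ has no automorphisms. So, by Observation \ref{obs:aut}, the divisors with nontrivial generic stabilizer are $W$ and $\delta_1$. In both cases the stabilizer is generated by an involution $\sigma$. We claim that the ramification divisor is $W+\delta_1$. By Lemma \ref{lem:ram}, we may assume $p=2$, and we have to show that $\sigma$ acts nontrivially on the cotangent space $\oH^0(C,\Omega_C\otimes\omega_C(z))$ at a general point $(C,z)$ of each divisor.

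For $W$, the invariant rational quadratic differentials are of the form $f\xi^2$, with $\xi$ a regular 1-form and $f$ a function on $C/\sigma$. They have even order at $z$. So a section of $\omega_C^2(z)$ with a pole at $z$ is not invariant.

For $\delta_1$, write $C=E_1\cup E_2$ with $z\in E_2$, so that $\sigma$ is the inversion of $E_1$. Let $t$ and $s$ be coordinates on $E_1$ and $E_2$ at the node, and let $\eta=(-dt/t,\,ds/s)$ be the local generator of $\omega_C$. As $E_1$ is ordinary, $\sigma^*t=t+ct^2+\cdots$ with $c\ne0$, and so $\sigma^*\eta=(1+ct+\cdots)\eta$. Take a quadratic differential on $E_2$ with simple poles at the node and at $z$. It extends to a section $\theta$ of $\Omega_C\otimes\omega_C(z)$ which is zero away from $E_2$, and which near the node is $f(s)\,ds\otimes\eta$ with $f(0)\ne0$. Then
$$\sigma^*\theta-\theta=cf(0)\,t\,ds\otimes\eta .$$
This is nonzero, as $t\,ds$ generates the torsion of $\Omega_C$. The claim is proved.

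In characteristic zero, the class of the Weierstrass divisor is $3\psi-\lambda-\delta_1$ by \cite{Cuk}. Its flat closure over $\bZ$ lies in the fixed scheme of the hyperelliptic involution of the universal curve. Over $k$, the only divisor in this fixed scheme is the irreducible divisor $W$, and we have just seen that it appears with multiplicity 1. So the fiber of the flat closure is $W$, which gives the first formula.

Finally, substituting $3\psi\equiv W+\lambda+\delta_1$ and $10\lambda\equiv\delta_0+2\delta_1$ in \eqref{eq:K}, we get
\[\pi^*K_{\Mb_{2,1}}\equiv13\lambda-2\delta_0-3\delta_1+\psi-W\equiv\tfrac{40}{3}\lambda-2\delta_0-\tfrac83\delta_1-\tfrac23W\equiv-\tfrac23(\delta_0+W).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:rigid21}
Let $D$ be an effective $\bQ$-divisor on $\MM_{2,1}$ with $D\equiv c(\delta_0+W)$. Then $D=c(\delta_0+W)$.
\end{lemma}
\begin{proof}
Write $D=u\delta_0+vW+G$, where $G$ is effective and contains neither $\delta_0$ nor $W$. Then $G\equiv(c-u)\delta_0+(c-v)W$, and it is enough to prove that $u,v\ge c$.

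The image of $\delta_0$ in $A_2^*$ is a curve, so $\lambda^2\delta_0\equiv0$. On $\MM_2$ it follows that $\lambda^2\delta_1=5\lambda^3$, and that the push-forward $\kappa=12\lambda-\delta_0-\delta_1$ of $\psi^2$ satisfies $\lambda^2\kappa=7\lambda^3$. Pushing forward to $\MM_2$, we find
$$W^2\lambda^2=\big(9\kappa-12(\lambda+\delta_1)\big)\lambda^2=-9\lambda^3<0 .$$
As $\lambda$ is nef, $0\le G\cdot W\cdot\lambda^2=(c-v)W^2\lambda^2$. So $v\ge c$.

Now fix a general elliptic curve with two general points, mark one of them, and glue the other to a moving point. We obtain complete curves $\Gamma$ covering a dense subset of $\delta_0$, with $\lambda\cdot\Gamma=0$, $\delta_1\cdot\Gamma>0$ and $W\cdot\Gamma\ge0$. Then $\delta_0\cdot\Gamma=-2\delta_1\cdot\Gamma<0$. So $G\cdot\Gamma\ge0$ and $v\ge c$ imply $u\ge c$.
\end{proof}

\begin{prop}\label{prop:21}
The space $\Mb_{2,1}$ is split if and only if $p\equiv1\pmod3$. It is never globally $F$-regular.
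\end{prop}
\begin{proof}
By Lemmas \ref{lem:K21} and \ref{lem:rigid21}, the class $-K$ is not big, and the divisor of any nonzero section of $(1-p)K$ pulls back to $\frac{2(p-1)}3(\delta_0+W)$. The map $\pi$ is an isomorphism at the generic point of $\delta_0$, so this coefficient is an integer. Hence a splitting can exist only if $p\equiv1\pmod3$.

Conversely, if $p\equiv1\pmod 3$, then $\Mb_{0,7}$ is split by Proposition \ref{prop:07}. As $p\ge7$ does not divide the order of $S_6$, we conclude by (S2) and \eqref{eq:adm}.
\end{proof}

\subsection{The remaining cases}
\begin{prop}\label{prop:rest}
The stack $\MM_2$, the space $\Mb_{2,2}$ and the spaces $\Mb_g$ for $g\ge3$ are not split.
\end{prop}
\begin{proof}
In each case we show that no positive multiple of $-K$ is effective. On $\MM_2$, the intersection numbers in the proof of Lemma \ref{lem:rigid21} give $K\cdot\lambda^2=3\lambda^3>0$. A general fiber of $\Mb_{2,2}\to\Mb_{2,1}$ is a smooth curve of genus 2 lying in the locus without automorphisms, so $K$ has degree 2 on it.

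Let $g\ge3$. The image of the boundary of $\Mb_g$ in $A_g^*$ has dimension at most $3g-5$, so $\lambda^{3g-4}$ has degree zero on every boundary divisor. If $g\ge4$, the ramification divisor of $\pi$ lies in the boundary by Observation \ref{obs:aut}. Hence
$$\pi^*K_{\Mb_g}\cdot\lambda^{3g-4}=13\lambda^{3g-3}>0 .$$

If $g=3$, the ramification divisor also contains the hyperelliptic divisor $H$. It has coefficient 1 by Lemma \ref{lem:ram}: the bicanonical system of a smooth curve of genus 3 is very ample, so the hyperelliptic involution acts nontrivially on it. On $\calM_3$, the determinant of the multiplication map $\operatorname{Sym}^2\oH^0(\omega_C)\to\oH^0(\omega_C^2)$ is a nonzero section of $13\lambda-4\lambda$ which vanishes on $H$. So $H\cdot\lambda^5\le9\lambda^6$, and $\pi^*K_{\Mb_3}\cdot\lambda^5\ge4\lambda^6>0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:second}]
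We use Observation \ref{obs:forget} throughout. Theorem \ref{thm:main} and part (1) of Theorem \ref{thm:second} follow from:
\begin{enumerate}
\item Propositions \ref{prop:06}, \ref{prop:07} and \ref{prop:08}, if $g=0$,
\item the isomorphism $\Mb_{1,1}\cong\bP^1$ and Propositions \ref{prop:13}, \ref{prop:12}, \ref{prop:14} and \ref{prop:1small}, if $g=1$, and
\item Propositions \ref{prop:2}, \ref{prop:2small}, \ref{prop:21} and \ref{prop:rest}, if $g\ge2$.
\end{enumerate}
Part (2) of Theorem \ref{thm:second} follows from Propositions \ref{prop:13}, \ref{prop:14}, \ref{prop:1small} and \ref{prop:rest}. Part (3) is Corollary \ref{cor:maps}.
\end{proof}

\end{document}
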